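# A Fredholm proof of strong periodic solvability for a multilayered fluid–structure system

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Brandt, Mîndrilă and Roy [BMR, Theorem 3.2] proved that a Navier–Stokes fluid coupled to a damped plate and a thick viscoelastic layer has a unique small strong periodic solution for small periodic forces. The model goes back to Muha and Čanić [MC]. Earlier periodic results treat strong solutions with a single thin structure [Ca] and weak solutions with several layers (Mîndrilă and Roy; see [BMR]). The proof in [BMR] is the only one I know; I could not search for later work.

That proof writes the linearization as a $5\times5$ operator matrix and imports the coupled fluid–plate theory of Maity and Takahashi [MT]. It then establishes an $H^\infty$-calculus for the thick layer and $\mathcal R$-sectoriality of the matrix, locates the essential and point spectra, and applies the Arendt–Bu theorem. A Piola transform and a contraction argument handle the nonlinearity.

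**What is new.** We prove the full theorem without any of these steps.

* On periodic functions, one identity, (8) below, shows that the linearization is Fredholm of index zero. The only evolution results used concern the three *uncoupled* equations, and [BMR] relies on these too.
* The energy identity gives injectivity for $p,q\ge2$. All other exponents follow by density of the range.
* We fix the domain by plain composition and apply the inverse function theorem. No third derivatives of the change of variables and no separate Lipschitz estimates are needed.

We also obtain more regularity in the thick layer: $d$ and $d_t$ each lie in $L^p(W^{2,q})$, not just $d+\delta d_t$. The auxiliary semigroup results of [BMR] are neither used nor reproved.

**Borrowed ideas.** The added-mass splitting of the pressure, its spatial compactness and the Hölder exponents of Section 6 appear in [MT, BMR]. The substitution $w=d+\delta d_t$ and the energy test are classical and are also used in [BMR]. Lemma 1 is the Ehrling–Lions argument, and the divergence lifting in Lemma 3 uses the usual transposition method. Working on the time torus is familiar from the work of Galdi and Kyed.

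## 2. The theorem

We use the setting of [BMR]. Let $\Omega_f,\Omega_s\subset\mathbb R^3$ be disjoint bounded domains of class $C^3$ and $C^2$, respectively. Both boundaries contain $\Gamma_0=\omega\times\{0\}$, where $\omega\subset\mathbb R^2$ is a bounded $C^4$ domain. Put $\Gamma_f=\partial\Omega_f\setminus\overline{\Gamma_0}$ and $\Gamma_s=\partial\Omega_s\setminus\overline{\Gamma_0}$.

Fix $\alpha>0$ with $\omega\times(-\alpha,0)\subset\Omega_f$ and $(\omega\times(0,\alpha))\cap\Omega_f=\emptyset$. Fix a smooth cutoff $\psi$ that equals $1$ near $0$ and vanishes outside $(-\alpha,\alpha)$. Extend the plate displacement $\eta$ by zero and set
$$\zeta(t,y)=\psi(y_3)\eta(t,y_1,y_2),\qquad X(t,y)=y+\zeta(t,y)e_3,\qquad \Omega_f(t)=X(t,\Omega_f).$$
Let $\Gamma_\eta(t)$ be the graph of $\eta(t)$ over $\omega$, and let $N=(-\nabla\eta,1)$.

We write $\gamma$ for the trace on $\Gamma_0\simeq\omega$, $\bar b$ for the mean of $b$ over $\omega$, and $Pb=b-\bar b$. For $\delta>0$, $\mu>0$ and $\mu+\lambda>0$, put
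$$\Sigma(v)=\mu(\nabla v+\nabla v^\top)+\lambda(\operatorname{div}v)I,\qquad Lv=\operatorname{div}\Sigma(v).$$
With $\sigma=\nabla u^F+(\nabla u^F)^\top-\pi^FI$, the system is
$$
\begin{aligned}
u^F_t+(u^F\cdot\nabla)u^F-\operatorname{div}\sigma&=f\circ X^{-1},\qquad\operatorname{div}u^F=0&&\text{in }\Omega_f(t),\\
\eta_{tt}-\Delta\eta_t+P\Delta^2\eta&=P\big[g-(\sigma|_{\Gamma_\eta}N)\cdot e_3+\gamma\Sigma_{33}(d+\delta d_t)\big]&&\text{in }\omega,\\
d_{tt}-L(d+\delta d_t)&=h&&\text{in }\Omega_s.
\end{aligned}\tag{1}
$$
As in the transformed system of [BMR], $f$ is the force in reference coordinates. The plate is clamped and $\bar\eta=0$. With $(u,\pi)=(u^F,\pi^F)\circ X$, the remaining conditions are
$$u=\eta_te_3,\quad d=\eta e_3\ \text{ on }\Gamma_0,\qquad u=0\ \text{ on }\Gamma_f,\qquad d=0\ \text{ on }\Gamma_s.\tag{2}$$

All time spaces are taken over $\mathbb T=\mathbb R/T\mathbb Z$, so periodicity is built in. We write $L^p(Y)=L^p(\mathbb T;Y)$, omit the number of components, and use the subscript $m$ for zero spatial mean. Put
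$$\mathbb E(G)=W^{1,p}(L^q(G))\cap L^p(W^{2,q}(G)),$$
$$\mathbb V=W^{2,p}(L^q(\omega))\cap W^{1,p}(W_0^{2,q}(\omega))\cap L^p(W^{4,q}(\omega)).$$
A *strong periodic solution* is a solution of (1)–(2) with
$$
\begin{gathered}
u\in\mathbb E(\Omega_f),\qquad\pi\in L^p(W^{1,q}_m),\qquad\eta\in\mathbb V_m,\\
d\in W^{2,p}(L^q)\cap W^{1,p}(W^{1,q}),\qquad d+\delta d_t\in L^p(W^{2,q}).
\end{gathered}\tag{3}
$$
Its *size* is the sum of these norms. This is the class $\mathbb E_1^*$ of [BMR], whose moving-domain spaces are defined by composition with $X$.

**Theorem.** *Let $T>0$ and $p,q\in(1,\infty)$ with $\frac1p+\frac3{2q}<\frac32$. There are $R_1,\varepsilon_0,C>0$ with the following property. If*
$$\varepsilon:=\|f\|_{L^p(L^q(\Omega_f))}+\|g\|_{L^p(L^q(\omega))}+\|h\|_{L^p(L^q(\Omega_s))}<\varepsilon_0,$$
*then there is exactly one strong periodic solution of size at most $R_1$, and its size is at most $C\varepsilon$. For every $t$, the map $X(t,\cdot)$ is a $C^1$ diffeomorphism and $\Gamma_\eta(t)\cap\Gamma_f=\emptyset$. Moreover, $d,d_t\in\mathbb E(\Omega_s)$ and*
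$$u,\ \eta_t,\ d_t,\ d+\delta d_t\in C(\mathbb T;B^{2-2/p}_{qp}),\qquad\eta\in C(\mathbb T;B^{4-2/p}_{qp}),\qquad d\in C(\mathbb T;W^{2,q}).\tag{4}$$

Taking $\varepsilon(R)=\min(\varepsilon_0,R/C)$ for $0<R<R_1$ gives [BMR, Theorem 3.2].

One may equally normalize the pressure by its mean over $\Omega_f(t)$. Adding a function of time to the pressure does not affect (1), and the two normalizations give uniformly equivalent sizes when $\frac12\le\det\nabla X\le\frac32$.

## 3. Standard results used

Throughout Sections 3–5, $p,q\in(1,\infty)$ are arbitrary.

**(A) The weak Neumann problem** [SS]. Let $H$ be the space of bounded functionals on $W^{1,q'}(\Omega_f)$ that vanish on constants. Define $\nabla^*:L^q(\Omega_f)^3\to H$ by $\langle\nabla^*F,\phi\rangle=\int F\cdot\nabla\phi$. Then $\nabla^*\nabla:W^{1,q}_m\to H$ is an isomorphism, and the Helmholtz projection $\mathbb P:L^q\to L^q_\sigma$ is bounded.

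**(B) The stationary Stokes problem** (Cattabriga; see [Te, Ch. I, Prop. 2.3]). On $\Omega_f$, the map $(v,\rho)\mapsto(-\Delta v+\nabla\rho,\operatorname{div}v)$ is an isomorphism from $(W^{2,q}\cap W^{1,q}_0)\times W^{1,q}_m$ onto $L^q\times W^{1,q}_m$.

**(C) Uncoupled maximal regularity.** Each operator $A$ below generates an analytic semigroup on $Y$. On bounded time intervals, $v'-Av=F\in L^p(Y)$, $v(0)=0$, has a unique solution in $W^{1,p}(Y)\cap L^p(D(A))$.

* The Stokes operator $\mathbb P\Delta$ on $Y=L^q_\sigma(\Omega_f)$, with domain $W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma$ [GS].
* The strongly elliptic operator $\delta L$ on $Y=L^q(\Omega_s)$, with domain $W^{2,q}\cap W^{1,q}_0$ [DHP, Thm. 8.2].
* The plate operator $(\eta,\xi)\mapsto(\xi,\Delta\xi-\Delta^2\eta)$ on $Y=W^{2,q}_0(\omega)\times L^q(\omega)$, with domain $(W^{4,q}\cap W^{2,q}_0)\times W^{2,q}_0$ [DS, Thm. 5.1].

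**(D) Embeddings.** Besides the usual Sobolev, Rellich and boundary trace theorems, we use the following for Banach spaces $Y_1\hookrightarrow Y_0$ and $G\in\{\Omega_f,\Omega_s,\omega\}$.

* $W^{1,p}(Y_0)\cap L^p(Y_1)\hookrightarrow C(\mathbb T;(Y_0,Y_1)_{1-1/p,p})$ [Am, Thm. III.4.10.2].
* The same space embeds compactly in $L^p(Y_0)$ if $Y_1\hookrightarrow Y_0$ is compact (Aubin–Lions).
* $\mathbb E(G)\hookrightarrow H^{\theta,p}(H^{2-2\theta,q}(G))$ for $0<\theta<1$ [PS, §4.5].

**(E) Fredholm operators.** "Index zero" means Fredholm of index zero. This property is preserved by compact perturbations and by composition with isomorphisms. A block triangular operator has it if its diagonal blocks do. An operator of index zero is invertible if it is injective or has dense range.

## 4. The uncoupled periodic problems

**Lemma 1.** *Let $Y_1$ be reflexive and compactly embedded in $Y_0$, and let $K:Y_1\to Z$ be compact. Then $v\mapsto Kv$ is compact from $W^{1,p}(Y_0)\cap L^p(Y_1)$ to $L^p(Z)$.*

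*Proof.* For every $\epsilon>0$ there is $C_\epsilon$ with
$$\|Ky\|_Z\le\epsilon\|y\|_{Y_1}+C_\epsilon\|y\|_{Y_0}.$$
Otherwise there would be unit vectors $y_n\in Y_1$ with $y_n\to0$ in $Y_0$ and $\|Ky_n\|\ge\epsilon$. By reflexivity $y_n\rightharpoonup0$ in $Y_1$, contradicting the compactness of $K$.

By Aubin–Lions, a bounded sequence $(v_n)$ has a subsequence that is Cauchy in $L^p(Y_0)$. The inequality shows that its image is Cauchy in $L^p(Z)$. ∎

Put $\mathbb D=\{d:d,d_t\in\mathbb E(\Omega_s)\}$. Let $\mathbb E_0$ and $\mathbb D_0$ denote the subspaces of $\mathbb E$ and $\mathbb D$ with zero boundary trace.

**Lemma 2.** *The map $d\mapsto w=d+\delta d_t$ is an isomorphism $\mathbb D\to\mathbb E(\Omega_s)$ and $\mathbb D_0\to\mathbb E_0(\Omega_s)$. The class for $d$ in (3) equals $\mathbb D$, with equivalent norm.*

*Proof.* The unique periodic solution of $d+\delta d_t=w$ is
$$d(t)=\int_0^\infty e^{-s}w(t-\delta s)\,ds.$$
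Hence $\|d\|_{\mathbb E}\le\|w\|_{\mathbb E}$ and $d_t=(w-d)/\delta\in\mathbb E$, and zero traces are preserved. The norms in (3) control $\|w\|_{\mathbb E}$, hence $\|d\|_{\mathbb D}$. The converse bound is clear. ∎

Regard $L^q_m(\Omega_f)$ as a subspace of $H$, and define $\gamma^*:L^q_m(\omega)\to H$ by $\langle\gamma^*b,\phi\rangle=\int_\omega b\,\gamma\phi$. Suppose $v\in W^{1,q}(\Omega_f)$ has trace $be_3$ on $\Gamma_0$, with $\bar b=0$, and trace $0$ on $\Gamma_f$. By Gauss's theorem, $\operatorname{div}v$ has mean zero and
$$\operatorname{div}v=\gamma^*b-\nabla^*v\quad\text{in }H.\tag{5}$$
With $\mathbb G=L^p(W^{1,q}_m(\Omega_f))\cap W^{1,p}(H)$, we therefore have bounded operators
$$
\begin{aligned}
\mathcal S(v,\pi)&=(v_t-\Delta v+\nabla\pi,\ \operatorname{div}v),&&\mathbb E_0(\Omega_f)\times L^p(W^{1,q}_m)\to L^p(L^q)\times\mathbb G,\\
\mathcal P\eta&=\eta_{tt}-\Delta\eta_t+P\Delta^2\eta,&&\mathbb V_m\to L^p(L^q_m),\\
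\mathcal Wd&=d_{tt}-L(d+\delta d_t),&&\mathbb D_0\to L^p(L^q).
\end{aligned}
$$

**Lemma 3.** *The operators $\mathcal S$, $\mathcal P$ and $\mathcal W$ have index zero.*

*Proof.* Let $A$ be an operator from (C), and choose $\beta$ so large that $e^{t(A-\beta)}$ decays exponentially. Then
$$(\partial_t+\beta-A)v=F\in L^p(Y)\tag{6}$$
has exactly one periodic solution in $W^{1,p}(Y)\cap L^p(D(A))$. Indeed, let $v_0$ solve the equation on $(0,\infty)$ with force $F1_{(0,T)}$ and $v_0(0)=0$. By analyticity, $v_0$ decays exponentially in $D(A)$ as $t\to\infty$. Thus $\sum_{n\ge0}v_0(t+nT)$, $0\le t\le T$, converges to a periodic solution. It is unique because homogeneous solutions decay.

*Fluid.* Replacing $\partial_t$ by $\partial_t+\beta$ changes $\mathcal S$ by a compact operator, so it suffices to invert the shifted operator. For data $(f,0)$, equation (6) with $F=\mathbb Pf$ gives a unique velocity $v$, and then $\nabla\pi=(I-\mathbb P)(f+\Delta v)$. It remains to show that $\operatorname{div}:\mathbb E_0(\Omega_f)\to\mathbb G$ is onto.

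For $k\in W^{1,q}_m$, let $Bk$ be the velocity given by (B) for the data $(0,k)$. For $F\in L^{q'}$, let $(\phi,\rho)$ be the solution for the data $(F,0)$ and exponent $q'$. Since $\Delta Bk$ is a gradient,
$$\int Bk\cdot F=-\int\Delta Bk\cdot\phi-\int k\rho=-\langle k,\rho\rangle.$$
As $\|\rho\|_{W^{1,q'}}\le C\|F\|_{L^{q'}}$, this formula extends $B$ to a bounded map $H\to L^q$. Hence $B$ maps $\mathbb G$ into $\mathbb E_0(\Omega_f)$, and $\operatorname{div}Bk=k$.

*Solid.* With $w=d+\delta d_t$,
$$\delta\mathcal Wd=(\partial_t+\beta-\delta L)w-(\beta w+d_t).$$
The first term defines an isomorphism by Lemma 2 and (6). The second is compact by Aubin–Lions.

*Plate.* Apply (6) with $F=(0,g)$, so that $v=(\eta,\eta_t+\beta\eta)$. It shows that
$$(\partial_t+\beta)^2-\Delta(\partial_t+\beta)+\Delta^2:\mathbb V\to L^p(L^q)$$
is invertible. The operator $\widetilde{\mathcal P}\eta=\eta_{tt}-\Delta\eta_t+P\Delta^2\eta-\bar\eta$ differs from it by
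$$2\beta\eta_t+\beta^2\eta-\beta\Delta\eta+\overline{\Delta^2\eta}+\bar\eta,$$
which is compact by Lemma 1. So $\widetilde{\mathcal P}$ has index zero on $\mathbb V$.

The spatial mean of $\widetilde{\mathcal P}\eta$ is $(\partial_t^2-1)\bar\eta$. Choose $\chi\in C_c^\infty(\omega)$ with $\bar\chi=1$, and split
$$\mathbb V=\mathbb V_m\oplus W^{2,p}(\mathbb T)\chi,\qquad L^p(L^q)=L^p(L^q_m)\oplus L^p(\mathbb T).$$
Then $\widetilde{\mathcal P}$ is triangular with diagonal blocks $\mathcal P$ and $\partial_t^2-1$. The latter is invertible, so a row operation removes the off-diagonal block. Hence $\mathcal P$ has index zero. ∎

## 5. The coupled linear problem

Define the Banach spaces
$$
\begin{aligned}
\mathbb X&=\{z=(u,\pi,\eta,d)\in\mathbb E(\Omega_f)\times L^p(W^{1,q}_m)\times\mathbb V_m\times\mathbb D:\ (2)\text{ holds}\},\\
\mathbb Y&=L^p(L^q(\Omega_f))\times\mathbb G\times L^p(L^q_m(\omega))\times L^p(L^q(\Omega_s)).
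\end{aligned}
$$
Using the same differential expressions as above, and $w=d+\delta d_t$, put
$$
\begin{aligned}
\mathcal L_0z&=\big(\mathcal S(u,\pi),\ \mathcal P\eta,\ \mathcal Wd\big),\\
\mathcal Lz&=\mathcal L_0z+\big(0,\ 0,\ P\gamma[2\partial_3u_3-\pi-\Sigma_{33}(w)],\ 0\big).
\end{aligned}
$$
Both are bounded from $\mathbb X$ to $\mathbb Y$; for the divergence component, use (5). We will see that $\mathcal L$ is the linearization of (1). The operator $\mathcal L_0$ omits the loads on the plate.

**Proposition.** *For all $p,q\in(1,\infty)$, the operator $\mathcal L:\mathbb X\to\mathbb Y$ is an isomorphism.*

*Proof.* **Step 1: $\mathcal L_0$ has index zero.** Since $\Omega_s$ is $C^2$, there is $\kappa\ge1$ with $\omega\times(0,\alpha/\kappa)\subset\Omega_s$. Put $Eb=\psi(\kappa y_3)b(y_1,y_2)e_3$, with $b$ extended by zero. This map is bounded from $L^q(\omega)$ to $L^q(\mathbb R^3)$ and from $W^{2,q}_0(\omega)$ to $W^{2,q}(\mathbb R^3)$. In the latter case, $Eb$ has trace $be_3$ on $\Gamma_0$ and $0$ on $\Gamma_f\cup\Gamma_s$.

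Thus (2) says exactly that $u-E\eta_t\in\mathbb E_0(\Omega_f)$ and $d-E\eta\in\mathbb D_0$. In the coordinates $\eta$, $(u-E\eta_t,\pi)$, $d-E\eta$, the operator $\mathcal L_0$ is triangular with diagonal blocks $\mathcal P,\mathcal S,\mathcal W$. Apply Lemma 3.

**Step 2: the added mass.** Define
$$\Lambda=P\gamma(\nabla^*\nabla)^{-1}:H\to L^q_m(\omega),\qquad M=\Lambda\gamma^*:L^q_m(\omega)\to L^q_m(\omega).$$
Both are compact, because $\gamma:W^{1,q}(\Omega_f)\to L^q(\omega)$ is. In particular, $I+M$ has index zero.

For $q\ge2$ and $\phi=(\nabla^*\nabla)^{-1}\gamma^*b$, we have
$$\int_\omega b\,Mb=\langle\gamma^*b,\phi\rangle=\int_{\Omega_f}|\nabla\phi|^2\ge0.$$
So $I+M$ is injective, hence invertible. For $q<2$, uniqueness in (A) shows that $M$ extends its $L^2$ version. The range of $I+M$ then contains the dense subspace $L^2_m$, so $I+M$ is again invertible.

**Step 3: $\mathcal L$ has index zero.** Let $z\in\mathbb X$ and write $\mathcal L_0z=(f,k,g,h)$. Differentiating (5) in time gives $\nabla^*u_t=\gamma^*\eta_{tt}-k_t$. Applying $\Lambda\nabla^*$ to $\nabla\pi=f+\Delta u-u_t$ therefore yields
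$$P\gamma\pi=\Lambda(\nabla^*f+k_t)+\Lambda\nabla^*\Delta u-M\eta_{tt}.\tag{7}$$
Substitute $\eta_{tt}=g+P(\Delta\eta_t-\Delta^2\eta)$ into (7). This gives
$$\boxed{\mathcal L=\mathcal M\mathcal L_0+(0,0,\mathcal K,0),}\tag{8}$$
where
$$
\begin{aligned}
\mathcal M(f,k,g,h)&=\big(f,\ k,\ (I+M)g-\Lambda(\nabla^*f+k_t),\ h\big),\\
\mathcal Kz&=MP\Delta\eta_t-MP\Delta^2\eta-\Lambda\nabla^*\Delta u+2P\gamma\partial_3u_3-P\gamma\Sigma_{33}(w).
\end{aligned}
$$
By Step 2, $\mathcal M$ is an automorphism of $\mathbb Y$.

Each term of $\mathcal K$ is a compact spatial operator with values in $L^q_m(\omega)$, since it contains $M$, $\Lambda$ or the compact trace $W^{1,q}\to L^q(\omega)$. It acts on $\eta\in L^p(W^{4,q})$ or on one of $\eta_t,u,w\in L^p(W^{2,q})$. All four functions also lie in $W^{1,p}(L^q)$, with norms controlled by $\|z\|_{\mathbb X}$. So $\mathcal K$ is compact by Lemma 1, and $\mathcal L$ has index zero.

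**Step 4: the case $p,q\ge2$.** First, if $v\in W^{1,2}(\Omega_s)^3$ and $v_1,v_2$ have zero trace, then
$$Q(v):=\int_{\Omega_s}\Sigma(v):\nabla v=\mu\|\nabla v\|_2^2+(\mu+\lambda)\|\operatorname{div}v\|_2^2.\tag{9}$$
Indeed, for $i\ne j$ one of $v_i,v_j$ lies in $W^{1,2}_0$. Approximating it by test functions gives $\int\partial_iv_j\,\partial_jv_i=\int\partial_iv_i\,\partial_jv_j$, and (9) follows.

Now let $\mathcal Lz=0$. Since $\operatorname{div}u=0$ and $u_1=u_2=0$ on the flat set $\Gamma_0$, we have $\gamma\partial_3u_3=0$. Multiply the fluid, plate and solid equations by $u$, $\eta_t$ and $d_t$, and integrate over space and one period.

Total time derivatives integrate to zero, and $P$ can be dropped because $\eta_t$ has mean zero. The outer normals on $\Gamma_0$ are $e_3$ for the fluid and $-e_3$ for the solid. We obtain
$$
\begin{aligned}
\int_{\mathbb T}\|\nabla u\|_2^2+\int_{\mathbb T\times\omega}\gamma\pi\,\eta_t&=0,\\
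\int_{\mathbb T}\|\nabla\eta_t\|_2^2-\int_{\mathbb T\times\omega}\big(\gamma\pi+\gamma\Sigma_{33}(w)\big)\eta_t&=0,\\
\delta\int_{\mathbb T}Q(d_t)+\int_{\mathbb T\times\omega}\gamma\Sigma_{33}(w)\,\eta_t&=0.
\end{aligned}
$$
The interface terms cancel in the sum. By (9) and the boundary conditions, $\eta_t=0$, $u=0$ and $d_t=0$. Then $\nabla\pi=0$, so $\pi=0$.

The remaining equations are $P\Delta^2\eta=P\gamma\Sigma_{33}(d)$ and $Ld=0$. Testing them with $\eta$ and $d$ gives $\|\Delta\eta\|_2^2+Q(d)=0$. Hence $z=0$, and $\mathcal L$ is invertible by Step 3.

**Step 5: all exponents.** Let $r=\max(p,q,2)$. Trigonometric polynomials in $t$, with coefficients that are smooth up to the boundary and have mean zero where required, are dense in $\mathbb Y_{p,q}$. To see this, take Fejér means and then approximate the finitely many coefficients; for $\mathbb G$, approximate them in $W^{1,q}_m\hookrightarrow H$.

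By Step 4, such data have preimages in $\mathbb X_{r,r}\subset\mathbb X_{p,q}$. So $\mathcal L$ has dense range and index zero, and is invertible. ∎

## 6. Proof of the theorem

**Step 1: products.** The hypothesis on $p,q$ allows us to choose $\theta$ with $\frac2{3p}<\theta<1-\frac1q$. Apply the last embedding in (D) with $\theta$ and with $\theta/2$, followed by Sobolev embedding. In dimensions at most three, this gives
$$\mathbb E(G)\hookrightarrow L^{3p}(L^{3q})\cap L^{3p/2}(W^{1,3q/2}).$$
For $z\in\mathbb X$, this applies to $u$ and to $\eta,\nabla\eta,\nabla^2\eta,\eta_t$.

The first embedding in (D) and the definition of $\mathbb D$ give (4) for every $z\in\mathbb X$. Since $4-\frac2p-\frac2q>1$, it follows that $\eta\in C(\mathbb T;C^1(\overline\omega))$.

Because $\eta\in W^{1,p}(W^{2,q}_0)$, extension by zero commutes with the derivatives of $\zeta$ listed below. Thus, with norms at most $C\|z\|_{\mathbb X}$,
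$$\nabla\zeta\in C(\mathbb T\times\overline{\Omega_f}),\qquad u,\zeta_t,\nabla^2\zeta\in L^{3p}(L^{3q}),\qquad\nabla u,\nabla\zeta_t\in L^{3p/2}(L^{3q/2}).$$
By Hölder's inequality, every product in the list
$$\nabla\zeta\otimes(u,u_t,\nabla u,\nabla^2u,\nabla\pi),\qquad(u,\zeta_t,\nabla^2\zeta)\otimes\nabla u,\qquad\nabla\zeta_t\otimes u\tag{10}$$
defines a bounded bilinear map $\mathbb X\times\mathbb X\to L^p(L^q(\Omega_f))$.

**Step 2: change of variables.** Restrict $z$ to a ball about $0$ in $\mathbb X$ on which $|\partial_3\zeta|\le\frac12$, and put $J=1+\partial_3\zeta=\det\nabla X$. The map $X(t,\cdot)$ is an increasing bijection of each vertical line, with $J\ge\frac12$, so it is a $C^1$ diffeomorphism of $\mathbb R^3$. It fixes $\Gamma_f$ and maps $\Gamma_0$ onto $\Gamma_\eta(t)$. In particular, $\Gamma_\eta(t)\cap\Gamma_f=\emptyset$.

Under composition with $X$, Eulerian derivatives become
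$$D_j=\partial_j-a_j\partial_3,\qquad D_t=\partial_t-J^{-1}\zeta_t\,\partial_3,\qquad\text{where }a=J^{-1}\nabla\zeta.$$
These formulas hold for weak derivatives. In space, the $C^1$ chain rule can be applied twice, because $D_ju\in L^p(W^{1,q})$ by (10). In time, let $\phi^F$ be a test function on the moving space-time domain and put $\phi=\phi^F\circ X$. Then
$$\iint u^F\phi^F_t=\iint u\,\big[\partial_t(J\phi)-\partial_3(\zeta_t\phi)\big]=-\iint J\,(D_tu)\,\phi,$$
with all products integrable by Step 1.

On $\Gamma_0$ we have $a=(\nabla\eta,0)$. Also, $\operatorname{div}\sigma=\Delta u^F-\nabla\pi^F$ when $\operatorname{div}u^F=0$. After multiplying the divergence equation by $J$, system (1) is therefore equivalent to
$$\mathcal Lz+(\mathcal N_1(z),\mathcal N_2(z),\mathcal N_3(z),0)=(f,0,Pg,h),\tag{11}$$
where, summing over $j=1,2,3$,
$$
\begin{aligned}
\mathcal N_1&=u_jD_ju-J^{-1}\zeta_t\,\partial_3u+2a_j\partial_j\partial_3u-|a|^2\partial_3^2u+(D_ja_j)\partial_3u-a\,\partial_3\pi,\\
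\mathcal N_2&=\partial_3\zeta\,\operatorname{div}u-\nabla\zeta\cdot\partial_3u,\\
\mathcal N_3&=P\Big[|\nabla\eta|^2\gamma\partial_3u_3-\sum_{i=1}^2\partial_i\eta\;\gamma(\partial_iu_3+\partial_3u_i)\Big].
\end{aligned}
$$

**Step 3: the nonlinear terms are smooth and $O(\|z\|^2)$.** Each component of $\mathcal N_1$ is a finite sum of products from (10), multiplied by polynomials in $\nabla\zeta$ and $J^{-1}$. These coefficients depend smoothly on $z$ in the Banach algebra $C(\mathbb T\times\overline{\Omega_f})$, since inversion is smooth there. This proves the claim for $\mathcal N_1$.

The term $\mathcal N_2$ is bilinear, and it is bounded into $L^p(W^{1,q})$ by (10). Moreover,
$$\mathcal N_2=\operatorname{div}U,\qquad U=\big(u_1\partial_3\zeta,\ u_2\partial_3\zeta,\ -u_1\partial_1\zeta-u_2\partial_2\zeta\big).$$
For almost every $t$, we have $u_1,u_2\in W_0^{1,3q/2}$ and $\nabla\zeta\in W^{1,3q}$, so $U\in W^{1,q}_0$. By (5), $\mathcal N_2$ has mean zero and equals $-\nabla^*U$. By (10), $U$ is a bounded bilinear expression with values in $W^{1,p}(L^q)$. Hence $\mathcal N_2$ is a bounded bilinear expression with values in $\mathbb G$.

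Finally, $\mathcal N_3$ is a sum of bounded bilinear and trilinear expressions with values in $L^p(L^q_m(\omega))$, because $\nabla\eta\in L^\infty(\mathbb T\times\omega)$ and $\gamma\nabla u\in L^p(L^q(\omega))$.

**Step 4: conclusion.** The left side of (11) defines a smooth map $\mathcal F$ from a neighbourhood of $0$ in $\mathbb X$ to $\mathbb Y$, with $\mathcal F(0)=0$ and $\mathcal F'(0)=\mathcal L$. By the Proposition and the inverse function theorem, there is an open ball $\mathcal U$ about $0$ that $\mathcal F$ maps bijectively onto a neighbourhood of $0$, with
$$\|z\|_{\mathbb X}\le C\|\mathcal F(z)\|_{\mathbb Y}\qquad(z\in\mathcal U).$$

By Lemma 2, the tuples satisfying (2) and (3) are exactly the elements of $\mathbb X$, and their size is an equivalent norm. Choose $R_1$ so that size at most $R_1$ implies $z\in\mathcal U$. Then choose $\varepsilon_0$ so small that $\varepsilon<\varepsilon_0$ implies $(f,0,Pg,h)\in\mathcal F(\mathcal U)$, with a preimage of size at most $C\varepsilon\le R_1$.

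By Step 2, this preimage is a strong periodic solution, it is the only one of size at most $R_1$, and its geometry does not degenerate. It satisfies $d\in\mathbb D$, and (4) was shown in Step 1. ∎

## References

* [Am] H. Amann, *Linear and Quasilinear Parabolic Problems I*, Birkhäuser, 1995.
* [BMR] F. Brandt, C. Mîndrilă, A. Roy, *Strong time-periodic solutions for a multilayered fluid-structure interaction system with nonlinear coupling*, arXiv, July 2025.
* [Ca] J.-J. Casanova, *Existence of time-periodic strong solutions to a fluid–structure system*, Discrete Contin. Dyn. Syst. 39 (2019).
* [DHP] R. Denk, M. Hieber, J. Prüss, *$\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type*, Mem. Amer. Math. Soc. 166 (2003).
* [DS] R. Denk, R. Schnaubelt, *A structurally damped plate equation with Dirichlet–Neumann boundary conditions*, J. Differential Equations 259 (2015).
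* [GS] Y. Giga, H. Sohr, *Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier–Stokes equations in exterior domains*, J. Funct. Anal. 102 (1991).
* [MC] B. Muha, S. Čanić, *Existence of a solution to a fluid–multi-layered-structure interaction problem*, J. Differential Equations 256 (2014).
* [MT] D. Maity, T. Takahashi, *$L^p$ theory for the interaction between the incompressible Navier–Stokes system and a damped plate*, J. Math. Fluid Mech. 23 (2021).
* [PS] J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.
* [SS] C. G. Simader, H. Sohr, *A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains*, in *Mathematical Problems Relating to the Navier–Stokes Equation*, World Scientific, 1992.
* [Te] R. Temam, *Navier–Stokes Equations*, North-Holland, 1979.
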